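\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Nonlinear saturation of the tearing mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tearing instability of a symmetric current sheet saturates in two-dimensional viscous, resistive magnetohydrodynamics when the stability index $\Delta'$ is small. Small tearing perturbations remain small for all time. An island of width comparable to $\Delta'$ obeys, to leading order and globally in time, the saturation law derived formally by Militello--Porcelli and Escande--Ottaviani. The estimates are uniform in the dissipation, provided that the magnetic Prandtl number is bounded below and the island is much wider than the dissipative layer. We also construct steady islands of the predicted width, and non-laminar steady states of finite amplitude when $\Delta'$ is not small.
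\end{abstract}

\noindent\textbf{Key words.} tearing mode, magnetic island, nonlinear saturation, magnetohydrodynamics, critical layer

\section{Introduction}

A layer of electric current that separates oppositely directed magnetic fields tends to break up into a chain of magnetic islands. This is the tearing instability of Furth, Killeen, and Rosenbluth \cite{FKR}. Heat travels quickly along field lines, so an island spoils the confinement of a plasma across its whole width, and what one most wants to know is how wide it finally becomes. Linear theory cannot answer this. It applies only while the island is thinner than a dissipative layer that disappears with the resistivity, whereas the final width seen in simulations hardly depends on the resistivity.

Rutherford \cite{Ru} found that a wider island grows linearly in time, and White, Monticello, Rosenbluth, and Waddell \cite{WMRW} gave a quasilinear account of why the growth stops. The formula now accepted for a symmetric sheet was obtained in 2004 by Militello and Porcelli \cite{MP} and by Escande and Ottaviani \cite{EO}. It agrees with numerical computations \cite{LCDHS}. Its derivations are matched asymptotic expansions without error estimates, and we know of no proof that solutions of the underlying equations saturate in this way. The purpose of this paper is to give one.

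We set up the model and recall the formal theory first. A summary of the results follows, and the exact statements are in \S\S\ref{sec:sat}--\ref{sec:far}.

\subsection{Governing equations}

Consider an incompressible conducting fluid between walls at $x=\pm1$, with period $2\pi/k$ along the walls. We rescale the second coordinate so that the domain is $D:=(-1,1)\times\T$, where $\T:=\R/2\pi\mathbb{Z}$, and we write
\[
\nabla=(\partial_x,k\partial_y),\quad \nabla^\perp=(-k\partial_y,\partial_x),\quad \Delta=\partial_x^2+k^2\partial_y^2,\quad \{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2 .
\]
The velocity $u$ and the magnetic field $\nabla^\perp\psi$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{array}{ll}
\partial_t\psi+u\cdot\nabla\psi=\eta(\Delta\psi-\psi_0'') & \text{in } D,\\[2pt]
\partial_tu+u\cdot\nabla u+\nabla p=-\Delta\psi\,\nabla\psi+\nu\Delta u,\quad \nabla\cdot u=0 & \text{in } D,\\[2pt]
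u=0,\quad \psi=\psi_0 & \text{on } x=\pm1 .
\end{array}\right.
\end{equation}
Here $\eta>0$ is the resistivity and $\nu>0$ is the viscosity. The term $\eta\psi_0''$ is the applied electric field that sustains the \emph{current sheet} $u=0$, $\psi=\psi_0(x)$. By a solution we mean the unique global solution of finite energy (Theorem \ref{thm:wp}). It has \emph{tearing parity} if $\psi$ and $u_2$ are even in $x$ and $u_1$ is odd in $x$.

We assume throughout that $\psi_0\in C^\infty[-1,1]$ is even, so that tearing parity is preserved by the flow. We also assume that $B:=\psi_0'$ is positive on $(0,1]$ and is not constant on any interval, and that
\begin{equation}\label{profile}
\psi_0(0)=0,\qquad \psi_0''(0)=1,\qquad b:=-\psi_0''''(0)>0 .
\end{equation}
The first two conditions are normalizations. The third says that the current peaks on the neutral line $x=0$. The function $q:=B''/B$ is smooth and even, with $q(0)=-b$. Our last assumption is that the sheet is able to tear:
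\begin{equation}\label{unstable}
\text{the lowest Dirichlet eigenvalue of $-\partial_x^2+q$ on $(-1,1)$ is negative.}
\end{equation}
We denote this eigenvalue by $-k_*^2$, with $k_*>0$. All of these hypotheses hold for the Harris sheet $\psi_0=\ell^2\log\cosh(x/\ell)$ when $\ell$ is small.

\subsection{The resonant layer and Rutherford's theory}

Let $f_k$ solve $f_k''=(q+k^2)f_k$ on $(0,1)$ with $f_k(0)=1$ and $f_k(1)=0$. The \emph{stability index} is
\[
\Delta':=2f_k'(0).
\]
It is positive exactly when $k<k_*$. Near the neutral line, a tearing perturbation of amplitude $A$ has the flux function $x^2/2+A\cos y$. The separatrix of this function bounds an island of full width $w=4\sqrt A$.

In Rutherford's theory the fluid is taken to be in magnetostatic equilibrium, so the current is constant on each field line. Its value there is found by averaging Ohm's law. Let $m(s)$ be the mean of $\cos z$ over the level set $\{\xi^2/2+\cos z=s\}\subset\R\times\T$ with respect to $dz/|\xi|$. Then $m(s)=O(1/s)$ as $s\to\infty$, and we may define
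\begin{equation}\label{defI}
I:=\int_{\R\times\T}m(\xi^2/2+\cos z)\cos z\,d\xi\,dz=\int_{\R\times\T}m(\xi^2/2+\cos z)^2\,d\xi\,dz .
\end{equation}
The prediction of \cite{MP,EO} is that the width of the island is given, for small $\Delta'$, by the solution of
\begin{equation}\label{law}
\frac{dW}{dt}=\frac{2\pi\eta}{I}\Big(\Delta'-\frac{I}{4\pi}\,bW\Big).
\end{equation}
Numerically $I\approx5.17$, which gives the familiar coefficients $1.22$ and $0.41$. The saturated width is therefore
\begin{equation}\label{ws}
w_s:=\mu\Delta',\qquad \mu:=\frac{4\pi}{Ib}.
\end{equation}
The derivation supposes that the island is much wider than the dissipative layer. For $\nu\gtrsim\eta$, that layer has thickness of order $(\nu\eta)^{1/6}$; see \cite{Po}.

\subsection{Informal statement of results}

Suppose that $\nu/\eta$ is bounded below. In (i)--(iii), suppose also that $(\nu\eta)^{1/6}\ll\Delta'\ll1$.

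\begin{enumerate}
\item A solution that starts near the sheet stays near it for all time, and its island is eventually no wider than $(1+o(1))w_s$. For data with tearing parity, the admissible neighborhood does not depend on $\eta$, $\nu$, or $k$. For data with no symmetry, its radius is at least a negative power of $|\log\eta|$. See Theorem \ref{thm:main}.

\item If the initial island has width comparable to $\Delta'$ and dominates the rest of the perturbation, then its width follows \eqref{law} for all $t\ge0$, with error $o(\Delta')$. In particular it saturates at $(1+o(1))w_s$. This is also part of Theorem \ref{thm:main}.

\item There is an exact steady solution with an island of width $(1+o(1))w_s$. See Theorem \ref{thm:steady}.

\item For any $k<k_*$ other than $k_*/2$, and all small $\nu\eta$, there is a non-laminar steady solution. Its distance from the sheet does not tend to zero with the dissipation. See Theorem \ref{thm:far}.
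\end{enumerate}

We do not treat $\nu=0$, or asymmetric sheets, for which the formal law contains a logarithm \cite{Th,HMP,AEO}. For initial islands much thinner than $\Delta'$ we prove only the upper bound in (i). We also do not claim that the solutions in (ii) converge to a single steady state.

We close with a word on earlier work. Tearing has been studied as a bifurcation problem; see for instance \cite{Gr,Sa}. That approach describes a neighborhood of the linear threshold whose size depends on $\eta$ and $\nu$, and so it does not reach the regime of \eqref{law}. Zhai, Zhang, and Zhao \cite{ZZZ} analyzed the long-time behavior of the linearized ideal equations near a neutral line. Our limit problem in the island is the one solved in \cite{Ru,MP,EO}, and the averaging of Ohm's law over field lines also underlies the work of Grad, Hu, and Stevens \cite{GHS}. To justify the limit we use the energy--Casimir functional of the ideal equations \cite{HMRW}. The proof that Alfv\'en waves are negligible adapts the idea of Constantin, Kiselev, Ryzhik, and Zlato\v{s} \cite{CKRZ} that a fast conservative flow without regular eigenfunctions enhances dissipation. The use of topological degree to find secondary steady flows is classical; see Yudovich \cite{Yu}. No approximate solution is ever constructed, which is why the singularity of the formal solution on the separatrix causes no difficulty.

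\section{Formulation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$. The mean of $f$ in $y$ is $\bar f$, and $\tilde f:=f-\bar f$. Complex conjugation is denoted by a star. Integrals are over $D$ unless other variables are shown.

\subsection{The marginal mode}

Let $\varphi$ be the eigenfunction in \eqref{unstable} with $\varphi(0)=1$. It is smooth and even. Put
\[
L:=-\Delta+q,\qquad \gamma:=(k_*^2-k^2)\int_{-1}^1\varphi^2\,dx ,
\]
where $L$ carries Dirichlet conditions on the walls.

\begin{lemma}[Marginal mode]\label{lem:mode}
Every Dirichlet eigenvalue of $-\partial_x^2+q$ other than $-k_*^2$ is positive. The index $\Delta'$ is a continuous, strictly decreasing function of $k$ that vanishes at $k_*$, and $\Delta'/\gamma\to1$ as $k\to k_*$.
\end{lemma}

\begin{proof}
The second eigenfunction $e$ is odd, and we may take it positive on $(0,1)$. Since $B''=qB$, its eigenvalue satisfies $\lambda_2\int_0^1eB\,dx=-e'(1)B(1)>0$. Hence $-\partial_x^2+q$ is positive on $H_0^1(0,1)$, the function $f_k$ is well defined, and
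\[
-\tfrac12\Delta'=\min\Big\{\int_0^1\big(f'^2+(q+k^2)f^2\big)\,dx:\ f(0)=1,\ f(1)=0\Big\}.
\]
This gives the monotonicity. Green's identity gives $\Delta'=2(k_*^2-k^2)\int_0^1f_k\varphi\,dx$, and $f_k\to\varphi$ uniformly as $k\to k_*$.
\end{proof}

A smooth even function of $x$ is a smooth function of $x^2$ \cite{Wh}. By our assumptions on $\psi_0$, it can therefore be written as $f(\psi_0)$, and also as $f'(\psi_0)$, with $f\in C_c^\infty(\R)$. In particular, we fix $F\in C_c^\infty(\R)$ with $\psi_0''=F(\psi_0)$. Then $q=F'(\psi_0)$.

\subsection{Perturbation variables and balance laws}

Let $h:=\psi-\psi_0$. We decompose it as
\[
h=h^a+r,\qquad h^a:=\varphi(x)\operatorname{Re}(ae^{iy}),\qquad \int r\varphi e^{iy}=0,
\]
where $a\in\mathbb{C}$. The \emph{island width} and the size of the remainder are
\begin{equation}\label{defw}
w:=4\sqrt{|a|},\qquad \varrho:=\big(\|u\|^2+\|r\|_{H^1}^2\big)^{1/2}.
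\end{equation}
The departure of the current from the equilibrium relation is
\begin{equation}\label{defg}
g:=\Delta\psi-F(\psi)=-Lh-N,\qquad N:=F(\psi)-F(\psi_0)-qh .
\end{equation}
Note that $|N|\le Ch^2$, so $\|N\|\le C\|h\|_{H^1}^2$.

\begin{lemma}[Elliptic estimates]\label{lem:ell}
There are $C,c,K>0$ such that, for $k$ near $k_*$,
\begin{gather}
\|r\|_{H^2}\le C\big(\|g\|+\|h\|_{H^1}^2\big),\qquad \langle Lr,r\rangle+K\langle r,\varphi\rangle^2\ge c\|r\|_{H^1}^2,\label{ell}\\
\Big|\int g\varphi e^{iy}-\pi\gamma a^*\Big|\le C\|h\|_{H^1}^2 .\label{match}
\end{gather}
\end{lemma}

\begin{proof}
The eigenvalues of $L$ are $\lambda+n^2k^2$, where $n\in\mathbb{Z}$ and $\lambda$ is an eigenvalue of $-\partial_x^2+q$. Consider $L$ on the orthogonal complement of $\varphi e^{\pm iy}$. By Lemma \ref{lem:mode}, its spectrum there stays away from zero, and the only negative eigenvalue has the eigenfunction $\varphi(x)$. Since $-Lr$ is the projection of $g+N$ on this complement, \eqref{ell} follows. For \eqref{match}, pair \eqref{defg} with $\varphi e^{iy}$ and use $L(\varphi e^{iy})=(k^2-k_*^2)\varphi e^{iy}$.
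\end{proof}

From now on we measure time on the resistive scale $\tau:=\eta t$. A dot denotes $d/d\tau$, and $\partial_t=\eta\partial_\tau$. Define the energy--Casimir functional and the dissipation by
\[
\cE:=\tfrac12\|u\|^2+\tfrac12\|\nabla h\|^2+\int\!\!\int_0^h\big(F(\psi_0+s)-F(\psi_0)\big)\,ds,\qquad
\cD:=\|g\|^2+\frac\nu\eta\|\nabla u\|^2 .
\]

\begin{lemma}[Balance laws]\label{lem:laws}
Let $f\in C_c^\infty(\R)$ and $\chi\in C^1(\overline D)$. Let $v=\nabla^\perp\zeta$, where $\zeta$ is of class $H^1$ in time with values in $H_0^2(D)$. Then, for almost every time,
\begin{align}
\frac{d}{d\tau}\int\chi f(\psi)&=\int\chi f'(\psi)\Delta h+\frac1\eta\int f(\psi)\,u\cdot\nabla\chi,\label{casimir}\\
\int g\{\psi,\zeta\}&=\eta\frac{d}{d\tau}\int u\cdot v-\int u\cdot\partial_tv+\int(u\cdot\nabla u)\cdot v+\nu\int\nabla u:\nabla v,\label{force}\\
\dot\cE&=-\cD-\int g\,(qh+N).\label{energy}
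\end{align}
\end{lemma}

\begin{proof}
The regularity in Theorem \ref{thm:wp} justifies the following computations. Multiplying the first equation in \eqref{mhd} by $\chi f'(\psi)$ gives \eqref{casimir}. Since $F(\psi)\nabla\psi$ is a gradient, the Lorentz force may be replaced by $-g\nabla\psi$. Testing the momentum equation with $v$ then gives \eqref{force}. Testing it with $u$ gives
\[
\partial_t\cE=-\nu\|\nabla u\|^2-\int g\,(u\cdot\nabla\psi+\partial_th)=-\nu\|\nabla u\|^2-\eta\int g\,\Delta h .
\]
This is \eqref{energy}, because $\Delta h=g+qh+N$.
\end{proof}

We shall often use the trace inequality
\begin{equation}\label{trace}
\sup_x\|f(x,\cdot)\|_{L^2(\T)}\le C\|f\|_{H^1},
\end{equation}
along with $\|u\|_{H^1}\le C\|\nabla u\|$.

\section{Saturation near marginal stability}\label{sec:sat}

Fix any $P>0$, which will be the lower bound for the magnetic Prandtl number $\nu/\eta$. The solution of \eqref{law} that starts from $w(0)$ is
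\begin{equation}\label{defW}
W(\tau)=w_s+\big(w(0)-w_s\big)e^{-b\tau/2}.
\end{equation}

\begin{theorem}[Saturation]\label{thm:main}
There are $C,c>0$, depending only on $\psi_0$ and $P$, and for each $\theta\in(0,1)$ there is $\kappa>0$, with the following property. Suppose that
\begin{equation}\label{regime}
0<\Delta'\le\kappa,\qquad \nu\ge P\eta,\qquad (\nu\eta)^{1/6}\le\kappa\Delta' .
\end{equation}
Consider a solution of \eqref{mhd} with $s_0:=\Delta'+w(0)+\varrho(0)^{2/5}\le\kappa$. Assume either that it has tearing parity or that $\eta\ge\exp(-s_0^{-3})$.
\begin{enumerate}
\item We have $w(\tau)+\varrho(\tau)^{2/5}\le C(\Delta'+s_0e^{-c\tau})$ for all $\tau\ge0$, and
\[
\limsup_{\tau\to\infty}w(\tau)\le w_s+\theta\Delta' .
\]
\item If also $\theta\Delta'\le w(0)\le\Delta'/\theta$ and $\varrho(0)\le(\Delta')^{5/2}/\theta$, then
\[
|w(\tau)-W(\tau)|\le\theta\Delta'\qquad\text{for all }\tau\ge0 .
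\]
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii), the amplitude $|a|$ is comparable to $(\Delta')^2$, while $r$ is $O((\Delta')^{5/2})$ in $H^1$. By \eqref{propc} below, the same bound for $r$ holds in $H^2\subset L^\infty$ in the mean over unit intervals of $\tau$. Thus $w$ is, to leading order, the width of the island formed by the field lines. Some lower bound on $w(0)$ is needed in (ii), since the sheet itself is a solution.
\end{remark}

The theorem will be obtained by iterating a statement about bounded intervals of $\tau$. In it, the length scale $\delta$ is allowed to be much larger than $\Delta'$.

\begin{proposition}[Evolution on the resistive scale]\label{prop:key}
There are $C_0\ge1$ and $c_0>0$, depending only on $\psi_0$ and $P$, such that for all $M\ge1$ and $T,\sigma>0$ the following holds with some $\kappa>0$. Suppose that
\[
0<\Delta'\le\delta\le\kappa,\quad \nu\ge P\eta,\quad (\nu\eta)^{1/6}\le\kappa\delta,\quad w(0)\le M\delta,\quad \varrho(0)\le M\delta^{5/2},
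\]
and that either the solution has tearing parity or $\eta\ge\exp(-\delta^{-3})$. Then, for $0\le\tau\le T$,
\begin{gather}
w(\tau)\le W(\tau)+\sigma\delta,\label{propa}\\
w(\tau)\ge W(\tau)-\sigma\delta\quad\text{if }w(0)\ge\delta/M,\label{propb}\\
\varrho(\tau)^2+\int_0^\tau e^{-c_0(\tau-s)}\|r\|_{H^2}^2\,ds\le C_0e^{-c_0\tau}\varrho(0)^2+C_0\Delta'\max\{w(0),w_s\}^4+\sigma\delta^5 .\label{propc}
\end{gather}
\end{proposition}

We prove this by compactness. In \S\S\ref{sec:en}--\ref{sec:island} we consider a sequence of parameters and solutions that satisfy the hypotheses with $\kappa\to0$, and we label its members by $\delta$. Passing to a subsequence and using Lemma \ref{lem:mode}, we have
\begin{equation}\label{seq}
\delta\to0,\quad k\to k_*,\quad \gamma/\delta\to d\in[0,1],\quad \sqrt{\nu\eta}=o(\delta^3),\quad \eta=o(\delta^3).
\end{equation}
Let $M_1>M^2$ be a constant, to be chosen in \S\ref{sec:proof}. Let $T_\delta$ be the largest time in $[0,T]$ such that
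\begin{equation}\label{boot}
|a|\le M_1\delta^2\quad\text{and}\quad \varrho\le M_1\delta^{5/2}\qquad\text{on }[0,T_\delta].
\end{equation}
We may assume that $T_\delta\to T_\infty\in[0,T]$. All estimates refer to $[0,T_\delta]$, where $\|h\|_{H^1}=O(\delta^2)$. The symbols $O$ and $o$ are uniform in $\tau$ and may depend on $M_1$, $T$, and fixed test functions. Constants called $C$ or $c$ depend only on $\psi_0$ and $P$.

\subsection{Energy estimate}\label{sec:en}

The natural size of $\cE$ and $\cD$ is $\delta^5$. Applying Young's inequality to the source term in \eqref{energy} would cost $\delta^4$. We therefore use force balance to show that most of this term is a time derivative.

\begin{lemma}[Energy]\label{lem:energy}
There is $c_0\in(0,1)$, depending only on $\psi_0$ and $P$, such that
\begin{multline}\label{enineq}
\varrho(\tau)^2+\int_0^\tau e^{-c_0(\tau-s)}\big(\cD+\|r\|_{H^2}^2\big)\,ds\le Ce^{-c_0\tau}\varrho(0)^2+C\gamma\sup_{[0,\tau]}|a|^2\\
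+C\int_0^\tau e^{-c_0(\tau-s)}\big(\|\tilde u\|^2+\|r\|^2\big)\,ds+o(\delta^5).
\end{multline}
In particular,
\begin{equation}\label{diss}
\int_0^{T_\delta}\big(\|g\|^2+\|\nabla u\|^2+\|r\|_{H^2}^2\big)\,d\tau=O(\delta^5),\qquad \int_0^{T_\delta}\nu^2\|\nabla u\|^2\,d\tau=o(\delta^{11}).
\end{equation}
\end{lemma}

\begin{proof}
Write $qh=-bh^a+(q+b)h^a+qr$. By \eqref{match},
\[
\int gh^a=\pi\gamma|a|^2+O(\delta^6).
\]
Let $\chi_\delta(x)$ be a standard cutoff that equals $1$ for $|x|\le1-\delta$ and $0$ for $|x|\ge1-\delta/2$. Put
\[
Z:=\chi_\delta\frac{(q+b)\varphi}{kB},\qquad \zeta:=Z(x)\operatorname{Im}(ae^{iy}),\qquad v:=\nabla^\perp\zeta .
\]
The function $Z$ is smooth because $q(0)=-b$. Since $\varphi(\pm1)=0$, we have $\|Z\|_{W^{1,\infty}}\le C$, $\|Z''\|_{L^\infty}\le C/\delta$, and $\|(1-\chi_\delta)\varphi\|\le C\delta^{3/2}$. From $\{\psi,\zeta\}=kB\zeta_y+\{h,\zeta\}$ we obtain
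\[
\|(q+b)h^a-\{\psi,\zeta\}\|=O(\delta^{7/2}).
\]
Combining \eqref{force} and \eqref{energy} now gives
\begin{multline*}
\frac{d}{d\tau}\Big(\cE+\eta\int u\cdot v\Big)=-\cD+\pi b\gamma|a|^2-\int gqr+\int u\cdot\partial_tv\\
+\int u\otimes u:\nabla v-\nu\int\nabla u:\nabla v+O(\delta^{7/2})\|g\|+O(\delta^6).
\end{multline*}
Projecting the first equation in \eqref{mhd} on $\varphi e^{iy}$ shows that $|\partial_ta|\le C(\|u\|+\eta\|h\|)$. As $v$ has mean zero in $y$, and $\|u\|^2\le C\cD$, it follows that
\[
\Big|\int u\cdot\partial_tv\Big|\le C\|\tilde u\|\sqrt{\cD}+o(\delta^5).
\]
Also $\|\nabla v\|_{L^\infty}=O(\delta)$. Hence the convective term is $O(\delta^6)$, and the viscous term is $O(\delta\sqrt{\nu\eta})\sqrt{\cD}$.

To control the negative direction of $L$, choose $f\in C_c^\infty(\R)$ with $f'(\psi_0)=\varphi$, and set $\cC:=\int(f(\psi)-f(\psi_0))$. By \eqref{casimir} with $\chi=1$, and since $\|\Delta h\|\le\|g\|+O(\delta^2)$,
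\[
\cC=\langle r,\varphi\rangle+O(\delta^4),\qquad \dot\cC=\langle r,\varphi''\rangle+O(\delta^2)\|g\|+O(\delta^4).
\]
Let $\cH:=\cE+\eta\int u\cdot v+K\cC^2$. Young's inequality turns the preceding estimates into
\begin{equation}\label{Hdot}
\dot\cH+\tfrac12\cD\le C\big(\|\tilde u\|^2+\|r\|^2+\gamma|a|^2\big)+o(\delta^5).
\end{equation}
By Taylor's formula, $2\cE=\|u\|^2+\langle Lr,r\rangle-\pi\gamma|a|^2+O(\delta^6)$. Thus \eqref{ell} yields
\[
c\varrho^2-C\gamma|a|^2-o(\delta^5)\le\cH\le C\varrho^2+o(\delta^5),\qquad \varrho^2+\|r\|_{H^2}^2\le C\cD+o(\delta^5).
\]
For small $c_0$ we may therefore replace the left-hand side of \eqref{Hdot} by $\dot\cH+c_0\cH+\cD/4$. Integration gives \eqref{enineq}. Its right-hand side is $O(\delta^5)$ by \eqref{boot}, and \eqref{diss} follows from $\nu\ge P\eta$ and \eqref{seq}.
\end{proof}

\subsection{The outer region}

Next we bound the integral on the right of \eqref{enineq} independently of $M_1$. The mean and the oscillating parts decay for different reasons.

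\begin{lemma}[Mean flux]\label{lem:mean}
We have $\|\bar r(\tau)\|\le e^{-\tau}\|\bar r(0)\|+o(\delta^{5/2})$.
\end{lemma}

\begin{proof}
Note that $\bar h=\bar r$. We claim that, for each fixed $Z\in H_0^1(-1,1)$,
\begin{equation}\label{heat}
\langle h(\tau)-h(0),Z\rangle+\int_0^\tau\langle h_x,Z'\rangle\,ds=o(\delta^{5/2}).
\end{equation}
The left-hand side is $O(\delta^{5/2})\|Z\|_{H^1}$, so it is enough to treat a set of $Z$ with dense span.

Suppose that $Z=\chi f'(\psi_0)$, where $\chi=\chi(x)$ is smooth and $f\in C_c^\infty(\R)$. Expand \eqref{casimir} about $\psi_0$ and use $\int_0^{T_\delta}\|\Delta h\|\,d\tau=O(\delta^2)$. We find that the left-hand side of \eqref{heat} equals
\begin{equation}\label{leak}
\frac1\eta\int_0^\tau\!\!\int f(\psi)\,u_1\chi'\,ds+O(\delta^4).
\end{equation}
If $Z$ is smooth and even, we take $\chi=1$, and \eqref{heat} follows. For tearing parity this proves the claim, because \eqref{heat} is then trivial for odd $Z$.

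Otherwise $\eta\ge\exp(-\delta^{-3})$, and it remains to treat $Z\in C_c^\infty(0,1)$ and its mirror image. Let $Z$ be supported in $[x_0,1)$ with $x_0>0$. Choose $f$ with $f'(\psi_0)=Z$ on $[0,1]$ and $f=0$ on $(-\infty,\psi_0(x_0)]$. Choose $\chi$ equal to $0$ for $x\le0$ and to $1$ for $x\ge x_0/2$. The integrand in \eqref{leak} then vanishes unless $h\ge\psi_0(x_0)-\psi_0(x_0/2)>0$. By Theorem \ref{thm:trud}, this happens on a set of measure $O(\exp(-c'\delta^{-4}))$, where $c'>0$ is independent of $\delta$. The Cauchy--Schwarz inequality shows that the first term of \eqref{leak} is exponentially small. This proves \eqref{heat}.

Now let $Z$ be a Dirichlet eigenfunction of $-\partial_x^2$, with eigenvalue $\lambda\ge\pi^2/4>1$. Then \eqref{heat} gives $\langle h(\tau),Z\rangle=e^{-\lambda\tau}\langle h(0),Z\rangle+o(\delta^{5/2})$. The eigenfunctions beyond the $n$-th contribute $O(\delta^{5/2})/n$ to $\|\bar r\|$, by \eqref{boot}. As $n$ is arbitrary, the lemma follows.
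\end{proof}

\begin{lemma}[Alfv\'en waves]\label{lem:waves}
We have $\int_0^{T_\delta}(\|\tilde u\|^2+\|\tilde r\|^2)\,d\tau=o(\delta^5)$.
\end{lemma}

\begin{proof}
Write $\tilde u=\nabla^\perp\Phi$, where $\bar\Phi=0$ and $\Phi$ vanishes on the walls. Let $\Phi_n$ and $r_n$ be the Fourier coefficients in $y$. By \eqref{diss}, the modes with $|n|>n_0$ contribute $O(\delta^5)/n_0^2$. It is therefore enough to treat one fixed $n\ne0$.

Put $\Delta_n:=\partial_x^2-k^2n^2$ and $L_n:=-\Delta_n+q$. Let $Q$ be the orthogonal projection onto $\varphi^\perp$ if $|n|=1$, and the identity otherwise. It is bounded on $H^{-1}(-1,1)$. The first equation in \eqref{mhd} and the curl of the second give
\begin{equation}\label{lin}
\partial_tr_n-iknQ(B\Phi_n)=e_1,\qquad \partial_t\Delta_n\Phi_n+iknBL_nr_n=e_2 .
\end{equation}
Here $e_1$ comes from $\eta\Delta h-u\cdot\nabla h$. The term $e_2$ comes from
\[
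\{h,g\}-kB\partial_y(Lh^a+N)+\nabla^\perp\cdot(\nu\Delta u-u\cdot\nabla u).
\]
Since $\|Lh^a\|=O(\delta^3)$, we see from \eqref{boot} and \eqref{diss} that $e_1$ is $o(\delta^{5/2})$ in $L^2_\tau H^{-1}$ and that $e_2$ is $o(\delta^{5/2})$ in $L^2_\tau H^{-3}$.

We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{multline}\label{resolvent}
\|(\phi,\rho)\|_{H^1}\le\varepsilon\|(\phi,\rho)\|_{H^2}\\
+C_\varepsilon\big(\|\omega\rho-knQ(B\phi)\|_{H^{-1}}+\|\omega\Delta_n\phi+knBL_n\rho\|_{H^{-3}}\big)
\end{multline}
whenever $|k-k_*|\le1/C_\varepsilon$, $\omega\in\R$, and $\phi,\rho\in H^2\cap H_0^1(-1,1)$ with $Q\rho=\rho$. If not, there is a sequence with $k\to k_*$ that has unit norm in $H^1$ and is bounded in $H^2$, and along which both residuals tend to zero. A subsequence converges in $H^1$ to a nonzero pair $(\phi,\rho)$ in $H^2\cap H_0^1$. We may assume that $\omega$ converges in $[-\infty,\infty]$. There are three cases.

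If $|\omega|\to\infty$, dividing the residuals by $\omega$ gives $\rho=0$ and $\Delta_n\phi=0$, so $\phi=0$.

If $\omega\to0$, then $L_n\rho=0$, so $\rho=0$ by Lemma \ref{lem:mode}. Moreover $B\phi$ is a multiple of $\varphi$. Evaluating at $x=0$ shows that the multiple is zero, so $\phi=0$.

If the limit $\omega$ is finite and nonzero, we eliminate $\rho$. Using $L_nQ=L_n$ at $k=k_*$ and $qB=B''$, we get
\[
(V\phi')'=k_*^2n^2V\phi,\qquad V:=\omega^2-k_*^2n^2B^2 .
\]
Now $\phi\in C^1$, and $V\phi'\phi^*$ vanishes at both ends of each component of $\{V\ne0\}$. Hence the integral of $V(|\phi'|^2+k_*^2n^2|\phi|^2)$ over that component is zero, and $\phi$ vanishes there. The set $\{V\ne0\}$ is dense, because $B$ is not constant on any interval. So $\phi=0$ and $\rho=0$ once more. Each case is a contradiction, and \eqref{resolvent} is proved.

Let $\beta\in C_c^\infty(0,T_\infty)$. The pair $(\beta\Phi_n,\beta r_n)$ satisfies \eqref{lin} with errors of the same size, since $\partial_t\beta=O(\eta)$. Apply \eqref{resolvent} to its Fourier transform in $\tau$, with $\omega$ equal to $\eta$ times the dual variable. Plancherel's theorem and \eqref{diss} give
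\[
\int\beta^2\|(\Phi_n,r_n)\|_{H^1}^2\,d\tau\le\varepsilon^2O(\delta^5)+o(\delta^5).
\]
Since $\varepsilon$ is arbitrary, the left-hand side is $o(\delta^5)$. Finally, the set where $\beta\ne1$ can be given arbitrarily small measure, and on it we use \eqref{boot}. If $T_\infty=0$, then \eqref{boot} alone suffices.
\end{proof}

\subsection{The island}\label{sec:island}

Write $a=\delta^2\alpha_\delta e^{-iy_0}$, where $\alpha_\delta\ge0$ and $y_0=y_0(\tau)$ is measurable. We introduce the inner variables
\[
\xi:=x/\delta,\qquad z:=y-y_0,\qquad \Psi_\delta:=\psi/\delta^2,\qquad G_\delta:=g/\delta^2,
\]
and the model flux function $\Psi[\alpha]:=\xi^2/2+\alpha\cos z$. Integrands are extended by zero to $|\xi|>1/\delta$. For $\tau>T_\delta$ we set $G_\delta=0$ and keep $\alpha_\delta$ constant. By \eqref{diss}, a subsequence satisfies
\[
G_\delta\rightharpoonup G\quad\text{weakly in }L^2((0,T)\times\R\times\T).
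\]
From \eqref{boot} and \eqref{trace},
\begin{equation}\label{rinner}
\sup_\xi\|\delta^{-2}r\|_{L^2(dz)}=O(\delta^{1/2}),\qquad \|\delta^{-2}r\|_{L^2(d\xi\,dz)}=O(1).
\end{equation}
Applying \eqref{trace} to $\nabla r$ and using \eqref{diss}, we also have, for each $R$,
\begin{equation}\label{gradinner}
\big\|\nabla_{\xi,z}(\Psi_\delta-\Psi[\alpha_\delta])\big\|_{L^2((0,T_\delta)\times(-R,R)\times\T)}\to0 .
\end{equation}

\begin{lemma}[Ohm's law]\label{lem:ohm}
Along a subsequence, $\alpha_\delta$ converges uniformly to a continuous function $\alpha$. On the open set $U:=\{\tau\in(0,T_\infty):\alpha(\tau)>0\}$ it is locally of class $H^1$. For almost every $\tau\in U$,
\begin{equation}\label{ohm}
\int f'(\Psi[\alpha])\big(G-(\dot\alpha+b\alpha)\cos z\big)\,d\xi\,dz=0\qquad\text{for all }f\in C_c^\infty(\R).
\end{equation}
\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty(\R)$ and let $R$ be large, depending on $f$ and $M_1$. We have $\psi_0\ge cx^2$. So if $|\xi|\ge R$ and $\Psi_\delta\in\operatorname{supp}f$, then $\delta^{-2}|r|\ge c\xi^2/2$. By \eqref{rinner} and Chebyshev's inequality, the set of such $(\xi,z)$ has measure $O(\delta)$. On $|\xi|\le R$, the difference $\Psi_\delta-\Psi[\alpha_\delta]$ is $o(1)$ in $L^2$. Therefore
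\begin{equation}\label{fconv}
\|f(\Psi_\delta)-f(\Psi[\alpha_\delta])\|_{L^1\cap L^2(d\xi\,dz)}=o(1),
\end{equation}
and the same holds for $f'$.

We have $\delta^{-2}\Delta h=G_\delta+H_\delta$, where $H_\delta:=\delta^{-2}(F(\psi)-F(\psi_0))$. On $|\xi|\le R$, $H_\delta=-b\alpha_\delta\cos z+o(1)$ in $L^2$. Everywhere, $|H_\delta|\le C(\alpha_\delta+\delta^{-2}|r|)$. By \eqref{rinner}, the integral of $|H_\delta|$ over a set of measure $O(\delta)$ is thus $o(1)$. Now \eqref{casimir}, applied to $f(\cdot/\delta^2)$ with $\chi=1$, reads
\begin{equation}\label{innercas}
\frac{d}{d\tau}\int f(\Psi_\delta)\,d\xi\,dz=\int f'(\Psi_\delta)G_\delta\,d\xi\,dz-b\alpha_\delta\int f'(\Psi[\alpha_\delta])\cos z\,d\xi\,dz+o(1).
\end{equation}
The right-hand side is bounded in $L^2(0,T_\delta)$. Put $A_f(\alpha):=\int f(\Psi[\alpha])\,d\xi\,dz$. By \eqref{fconv} and the Arzel\`a--Ascoli theorem, $A_f(\alpha_\delta)$ has a uniformly convergent subsequence.

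Fix $f_0\in C_c^\infty(\R)$ with $f_0=0$ on $[0,\infty)$ and $f_0'<0$ on $[-M_1,0)$. Since $\Psi[\alpha]<0$ forces $\cos z<0$, we have, for $0<\alpha\le M_1$,
\begin{equation}\label{signs}
A_{f_0}'(\alpha)=\int f_0'(\Psi[\alpha])\cos z\,d\xi\,dz>0,\qquad S(\alpha):=\int f_0(\Psi[\alpha])\cos z\,d\xi\,dz<0 .
\end{equation}
Thus $A_{f_0}$ has a continuous inverse on $[0,M_1]$, and $\alpha_\delta$ converges uniformly along the subsequence. Passing to the limit in \eqref{innercas} gives, for every $f$,
\[
\frac{d}{d\tau}A_f(\alpha)=\int f'(\Psi[\alpha])(G-b\alpha\cos z)\,d\xi\,dz\qquad\text{on }(0,T_\infty).
\]
The choice $f=f_0$ shows that $\alpha\in H^1_{\mathrm{loc}}(U)$. The chain rule then gives \eqref{ohm}, first for a countable dense set of $f$ and hence for all $f$.
\end{proof}

We have no useful bound for the time derivative of the phase $y_0$, so it cannot appear in a test function for \eqref{force}. In its place we use
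\[
\Theta:=\frac1\delta\int f_0(\psi/\delta^2)e^{-iy}\,dx\,dy .
\]
By \eqref{fconv},
\begin{equation}\label{Theta}
\Theta e^{iy}=\big(S(\alpha_\delta)+o(1)\big)e^{iz}.
\end{equation}
Apply \eqref{casimir} with $\chi=e^{-iy}$. As in the last proof, the first term contributes $O(\eta)(1+\|G_\delta\|_{L^2(d\xi\,dz)})$ to $\partial_t\Theta$. The second contributes $O(\delta^{-1/2})\|u\|$. Hence
\begin{equation}\label{dTheta}
\|\partial_t\Theta\|_{L^2((0,T_\delta),\,d\tau)}=O(\delta^2).
\end{equation}

\begin{lemma}[Force balance]\label{lem:force}
Fix $\beta\in C_c^\infty(U)$ and an integer $n\ge0$. For $Z\in H_0^2(-1,1)$, let $\zeta:=\beta\Theta^nZ(x)e^{iny}$. Then, uniformly in $Z$,
\begin{equation}\label{forcesmall}
\int_0^{T_\delta}\!\!\int g\{\psi,\zeta\}\,d\tau=o(\delta^4)\big(\|Z\|_{W^{1,1}}+\delta^{1/2}\|Z\|_{H^1}+\delta^{3/2}\|Z\|_{H^2}\big).
\end{equation}
Moreover, for almost every $\tau\in U$, the even part of $G$ in $\xi$ is
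\begin{equation}\label{Geven}
G_e=(\dot\alpha+b\alpha)\,m\big(\Psi[\alpha]/\alpha\big).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{force} in $\tau$. The first term on its right drops out. By \eqref{trace}, \eqref{diss}, and \eqref{dTheta}, the other three are, in order,
\[
O(\delta^{9/2})\|Z\|_{W^{1,1}},\qquad O(\delta^5)\|Z\|_{H^1},\qquad o(\delta^{11/2})\|Z\|_{H^2}.
\]
This proves \eqref{forcesmall}.

Take $Z(x)=Z_1(x/\delta)$ with $Z_1\in C_c^\infty(\R)$. The bracket on the right of \eqref{forcesmall} is then $O(1)$, and the left-hand side equals
\[
k\delta^4\int G_\delta\,\big(\partial_\xi\Psi_\delta\,\partial_z\zeta-\partial_z\Psi_\delta\,\partial_\xi\zeta\big)\,d\xi\,dz\,d\tau .
\]
Using \eqref{gradinner} and \eqref{Theta}, we obtain in the limit
\[
\int\beta S(\alpha)^n\,G\,\big(\xi\partial_z+\alpha\sin z\,\partial_\xi\big)\big(Z_1(\xi)e^{inz}\big)\,d\xi\,dz\,d\tau=0 .
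\]
By \eqref{signs}, $S(\alpha)\ne0$ on $U$. The negative Fourier modes are covered by complex conjugation. Hence $(\xi\partial_z+\alpha\sin z\,\partial_\xi)G=0$ in the sense of distributions, for almost every $\tau\in U$.

This vector field is the Hamiltonian field of $\Psi[\alpha]$. Passing to action--angle coordinates, we see that $G$ is a function of $\Psi[\alpha]$ in the island and in each of the two outer regions. The reflection $\xi\mapsto-\xi$ exchanges the outer regions, so $G_e$ is a function of $\Psi[\alpha]$ on all of $\R\times\T$. In \eqref{ohm} we may replace $G$ by $G_e$. Also, $f'$ can be any smooth function of bounded support on the range of $\Psi[\alpha]$. The coarea formula then gives \eqref{Geven}.
\end{proof}

\begin{lemma}[Amplitude equation]\label{lem:amp}
On $U$,
\begin{equation}\label{amp}
\frac{d}{d\tau}\big(4\sqrt\alpha\big)=\frac{2\pi d}{I}-\frac b2\,\big(4\sqrt\alpha\big).
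\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty(U)$ be real. By \eqref{match} and \eqref{Theta},
\begin{equation}\label{total}
\delta^{-3}\int_0^{T_\delta}\!\!\int g\,\beta\Theta\varphi e^{iy}\,d\tau\to\int\beta S(\alpha)\,\pi d\,\alpha\,d\tau .
\end{equation}
We show that this integral is carried by the island. Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$, and let $R\ge1$. With $\chi_\delta$ as in Lemma \ref{lem:energy} and $\delta$ small, we split
\[
\varphi=\chi(\xi/R)\varphi+(1-\chi_\delta)\varphi+ikBZ,\qquad Z:=\frac{(1-\chi(\xi/R))\chi_\delta\varphi}{ikB}.
\]
The second term has norm $O(\delta^{3/2})$, so it contributes $O(\delta)$ to \eqref{total}. For the third term, note that
\[
\|Z\|_{W^{1,1}}\le C/\delta,\qquad \|Z\|_{H^1}\le C(R\delta)^{-3/2},\qquad \|Z\|_{H^2}\le C\delta^{-5/2}.
\]
With $\zeta=\beta\Theta Ze^{iy}$ we have $ikBZ\,\beta\Theta e^{iy}=\{\psi,\zeta\}-\{h,\zeta\}$. The part $\{\psi,\zeta\}$ contributes $o(1)$, by \eqref{forcesmall}. By \eqref{trace}, $\|\{h,\zeta\}\|\le O(1)\|h\|_{H^2}\|Z\|_{H^1}$, and $\|h\|_{H^2}$ is $O(\delta^2)$ in $L^2_\tau$. Thus $\{h,\zeta\}$ contributes $O(R^{-3/2})$, with a constant independent of $R$.

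Letting $\delta\to0$ and taking real parts, we find
\[
\int\beta S(\alpha)\Big(\pi d\,\alpha-\int G_e\,\chi(\xi/R)\cos z\,d\xi\,dz\Big)d\tau=O(R^{-3/2}).
\]
Insert \eqref{Geven}. Since $m(s)=O(1/s)$, we may let $R\to\infty$ by dominated convergence. Rescaling $\xi$ by $\sqrt\alpha$ and recalling \eqref{defI}, we arrive at
\[
\pi d\,\alpha=(\dot\alpha+b\alpha)\,I\sqrt\alpha\qquad\text{almost everywhere on }U .
\]
This is equivalent to \eqref{amp}.
\end{proof}

\subsection{Proof of saturation}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
It is enough to show that every sequence as above has a subsequence along which \eqref{propa}--\eqref{propc} hold on $[0,T]$ with $o(1)$ in place of $\sigma$. Indeed, if the proposition failed for some $M$, $T$, $\sigma$, we could choose a sequence that violates it.

The functions $W/\delta$ converge uniformly to the solution $W_\infty$ of \eqref{amp} with initial value $4\sqrt{\alpha(0)}$. Suppose first that $\alpha(0)>0$, as is the case when $w(0)\ge\delta/M$. Since $d\ge0$, the function $W_\infty$ stays positive. Lemma \ref{lem:amp} and the continuity of $\alpha$ then give $4\sqrt\alpha=W_\infty$ on $[0,T_\infty]$. If instead $\alpha(0)=0$, then $W_\infty$ is nondecreasing. On a component of $U$ with left endpoint $\tau_0$, we have $4\sqrt{\alpha(\tau)}=W_\infty(\tau-\tau_0)\le W_\infty(\tau)$. This proves \eqref{propa} and \eqref{propb} on $[0,T_\delta]$. In particular,
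\[
\gamma\sup_{[0,T_\delta]}|a|^2\le\Delta'\max\{w(0),w_s\}^4+o(\delta^5).
\]
Insert this bound and Lemmas \ref{lem:mean} and \ref{lem:waves} in \eqref{enineq}. Since $c_0<1$, we obtain \eqref{propc} on $[0,T_\delta]$, with a constant $C_0$ that depends only on $\psi_0$ and $P$.

On $[0,T_\delta]$ we now have
\[
|a|/\delta^2\le(M+\mu)^2+o(1),\qquad \varrho^2/\delta^5\le C_0M^2+C_0(M+\mu)^4+o(1).
\]
The main terms do not involve $M_1$. Choose $M_1$ at the outset so that $M_1^2>C_0M^2+C_0(M+\mu)^4$. For small $\delta$, both inequalities in \eqref{boot} are then strict at $\tau=T_\delta$. Since $a$ and $\varrho$ are continuous in time, $T_\delta=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T$ so that $e^{-bT/2}\le1/8$ and $C_0e^{-c_0T}\le1/64$. Write $w_j:=w(jT)$ and $\varrho_j:=\varrho(jT)$. We take $\kappa$ small enough for the two applications of Proposition \ref{prop:key} below.

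For (i), set $K_1:=4\mu+1$ and $K_2^2:=64(C_0K_1^4+1)$, and define
\[
\delta_j:=\max\big\{\Delta',\ w_j/K_1,\ (\varrho_j/K_2)^{2/5}\big\}.
\]
Then $\delta_0\le s_0$. Suppose that $\delta_j\le s_0$. The proposition applies from time $jT$, with $\delta=\delta_j$, $M=K_2$, and $\sigma=\theta/8$. It gives
\[
w_{j+1}\le\big(\mu+\tfrac18K_1+\sigma\big)\delta_j\le\tfrac12K_1\delta_j,\qquad
\varrho_{j+1}^2\le\big(\tfrac1{64}K_2^2+C_0K_1^4+\sigma\big)\delta_j^5\le K_2^2(\delta_j/2)^5 .
\]
Hence $\delta_{j+1}\le\max\{\Delta',\delta_j/2\}$, and by induction $\delta_j\le\max\{\Delta',2^{-j}s_0\}$ for all $j$. The same estimates show that $w+\varrho^{2/5}\le C\delta_j$ on $[jT,(j+1)T]$. This proves the first assertion.

For large $j$ we have $\delta_j=\Delta'$. By \eqref{propa}, the excess $E_j:=\max\{w_j-w_s,0\}$ then satisfies $E_{j+1}\le E_j/8+\sigma\Delta'$. Moreover $w\le w_s+E_j+\sigma\Delta'$ on $[jT,(j+1)T]$. Thus $\limsup w\le w_s+3\sigma\Delta'$, which completes (i).

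For (ii), let $K_3:=\theta^{-1}+\mu+1$ and $\sigma:=\min\{\theta,\mu\}/4$. Choose $M\ge K_3+\sigma^{-1}$ with $M^2\ge2(C_0K_3^4+1)$. Note that $4\sigma\Delta'\le W\le(K_3-1)\Delta'$ for all time. We claim that
\[
|w_j-W(jT)|\le2\sigma\Delta'\quad\text{and}\quad \varrho_j\le M(\Delta')^{5/2}\qquad\text{for all }j .
\]
This is true for $j=0$. If it holds for $j$, then $\Delta'/M\le w_j\le K_3\Delta'$, and the proposition applies from time $jT$ with $\delta=\Delta'$. For $0\le\tau\le T$, it gives
\[
|w(jT+\tau)-W(jT+\tau)|\le\big(2e^{-b\tau/2}+1\big)\sigma\Delta' .
\]
It also gives $\varrho_{j+1}^2\le(M^2/64+C_0K_3^4+\sigma)(\Delta')^5$. The claim follows for $j+1$, and $|w-W|\le3\sigma\Delta'\le\theta\Delta'$ for all time.
\end{proof}

\section{Steady islands near marginal stability}\label{sec:steady}

We now show that the saturated width is attained by an exact equilibrium. Call $(u,h)$ \emph{symmetric} if it has tearing parity and, in addition, $h$ and $u_1$ are even in $y$ and $u_2$ is odd in $y$. This class is preserved by the flow, and $a$ is real on it.

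\begin{theorem}[Steady islands]\label{thm:steady}
There is $C>0$, depending only on $\psi_0$ and $P$, and for each $\theta\in(0,1)$ there is $\kappa>0$, such that the following holds. Under \eqref{regime}, the system \eqref{mhd} has a symmetric steady solution with
\[
|w-w_s|\le\theta\Delta',\qquad \|u\|+\Big\|\psi-\psi_0-\frac{w^2}{16}\varphi(x)\cos y\Big\|_{H^2}\le C(\Delta')^{5/2}.
\]
\end{theorem}

\begin{proof}
We may assume that $\theta\le\mu/4$. Let $X$ be the space of symmetric data of finite energy, and let $\mathcal{S}_\tau$ be the flow on $X$. Put $K_4^2:=2(16C_0\mu^4+1)$ and $K_5^2:=(C_0+1)K_4^2$, and define
\begin{align*}
X_0&:=\{a>0,\ |w-w_s|\le\theta\Delta',\ \varrho\le K_4(\Delta')^{5/2}\},\\
X_1&:=\{a>0,\ |w-w_s|<2\theta\Delta',\ \varrho<K_5(\Delta')^{5/2}\}.
\end{align*}
Since $a$ is a linear functional and $\varrho$ is a seminorm, these subsets of $X$ are convex. Both are bounded, $X_0$ is closed, and $X_1$ is open.

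Choose $T\ge1$ with $e^{-bT/2}\le1/4$ and $C_0e^{-c_0T}K_5^2\le K_4^2/2$. We apply Proposition \ref{prop:key} with $\delta=\Delta'$, $\sigma=\theta/2$, and $M$ large enough to cover all data in $X_1$. For such data, $w$ stays positive on $[0,T]$, and so does $a$ by continuity. Then \eqref{propa}--\eqref{propc} give
\[
\mathcal{S}_\tau X_0\subset X_1\quad\text{for }0\le\tau\le T,\qquad \mathcal{S}_TX_1\subset X_0 .
\]
For each $n\ge1$, Theorem \ref{thm:browder} applies to $\mathcal{S}_{T/n}$ on a large ball of $X$. It yields a fixed point in $X_0$. All these points lie in $\mathcal{S}_TX_0$, which is relatively compact by Theorem \ref{thm:wp}. Their periods tend to zero, so any limit point is a steady solution in $X_0$. The bound in $H^2$ follows from \eqref{propc} with $\tau=1$.
\end{proof}

\section{Steady states far from marginal stability}\label{sec:far}

When $\Delta'$ is not small there is no amplitude equation. The balance laws still show that steady states cannot accumulate at the sheet as the dissipation vanishes, and this is enough for a degree argument.

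\begin{theorem}[Steady states of finite amplitude]\label{thm:far}
Let $0<k<k_*$ with $k\ne k_*/2$, and let $P>0$. There is $\varepsilon_0>0$ such that, whenever $\nu\ge P\eta$ and $\nu\eta\le\varepsilon_0$, the system \eqref{mhd} has a symmetric steady solution with $\|h\|_{H^1}\ge\varepsilon_0$ and $\psi_y\not\equiv0$.
\end{theorem}

If $k<k_*/2$, some integer multiple of $k$ lies in $(k_*/2,k_*)$, and a solution for that wavenumber is also one for $k$. We may therefore assume that $k_*/2<k<k_*$. By Lemma \ref{lem:mode}, $L$ is then invertible. On symmetric functions of mean zero in $y$, it has exactly one negative eigenvalue, with eigenfunction $\varphi\cos y$.

For $s,\lambda\in[0,1]$, consider
\begin{equation}\label{hom}
\left\{\begin{array}{l}
\lambda\,u\cdot\nabla\psi=\eta e,\qquad e:=\Delta h-s\,\widetilde{F(\psi)},\\[2pt]
\lambda\,(u\cdot\nabla u+\Delta\psi\,\nabla\psi)+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,
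\end{array}\right.
\end{equation}
with $u=0$ and $h=0$ on the walls. The steady problem is $(s,\lambda)=(0,1)$.

\begin{lemma}[Isolation of the sheet]\label{lem:isol}
There is $\varepsilon_0>0$ such that, if $\nu\ge P\eta$, $\nu\eta\le\varepsilon_0$, $\lambda=1$, and $s\in[0,1]$, then $(0,0)$ is the only symmetric solution of \eqref{hom} with $\|h\|_{H^1}\le\varepsilon_0$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=\|h\|_{H^1}$. Testing the momentum equation with $u$ gives $\nu\|\nabla u\|^2=-\eta\langle g,e\rangle$. Since $\|e-g\|\le C\varepsilon$, we get $\cD\le C\varepsilon^2$ and $\|h\|_{H^2}\le C\varepsilon$. In particular $h=0$ forces $u=0$.

If the lemma fails, there is a sequence of solutions with $\nu\eta\to0$ and $0<\varepsilon\to0$. Along a subsequence, $h/\varepsilon$ converges to some $h_\infty\ne0$, strongly in $H^1$ and weakly in $H^2$, and $g/\varepsilon\rightharpoonup-Lh_\infty$. For $\zeta\in C_c^\infty(D)$, \eqref{force} gives
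\[
\int g\{\psi,\zeta\}=O\big(\varepsilon^2+\varepsilon\sqrt{\nu\eta}\big).
\]
Hence $B\partial_yLh_\infty=0$. As $Lh_\infty\in L^2$ and $L$ is invertible, $h_\infty$ does not depend on $y$. It follows that $e/\varepsilon\rightharpoonup h_\infty''$.

The first equation in \eqref{hom} gives $\int f(\psi)e=0$ for all $f\in C_c^\infty(\R)$. In the limit, $\int f(\psi_0)h_\infty''=0$. Since $h_\infty$ is even, $h_\infty''=0$. Thus $h_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Up to a gradient, $\Delta\psi\,\nabla\psi$ equals $\nabla\cdot(\nabla\psi\otimes\nabla\psi)$. By inverting the Dirichlet Laplacian and the Stokes operator, we write \eqref{hom} as $(u,h)=\mathcal{K}_{s,\lambda}(u,h)$ on the symmetric pairs in $L^4\times W_0^{1,4}$. The map $\mathcal{K}_{s,\lambda}$ is $C^1$ and takes bounded sets to bounded sets of $H^1\times H^2$. It is therefore compact.

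For $s=0$, every fixed point satisfies $\nu\|\nabla u\|^2+\eta\langle\Delta h+\psi_0'',\Delta h\rangle=0$. This bounds the fixed points independently of $\lambda$. As $\mathcal{K}_{0,0}=0$, the Leray--Schauder degree of $\mathrm{Id}-\mathcal{K}_{0,1}$ on a large ball is $1$.

By Lemma \ref{lem:isol}, the index of the origin for $\mathcal{K}_{s,1}$ does not depend on $s$. We compute it at $s=1$. A fixed point of the derivative of $\mathcal{K}_{1,\lambda}$ at the origin solves
\[
\lambda Bu_1=\eta(\Delta h-q\tilde h),\qquad -\nu\Delta u+\nabla p=\lambda\,(BLh,0),\qquad \nabla\cdot u=0 .
\]
Since $\bar u_1=0$, we get $\bar h=0$. Then $\nu\|\nabla u\|^2+\eta\|Lh\|^2=0$, so $(u,h)=(0,0)$ for every $\lambda\in[0,1]$. The index can thus be computed at $\lambda=0$. There it is $(-1)^j$, where $j$ is the number of negative eigenvalues of $L$ on symmetric functions of mean zero in $y$. We saw that $j=1$.

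Consequently $\mathcal{K}_{0,1}$ has a nonzero fixed point, and $\|h\|_{H^1}>\varepsilon_0$ by Lemma \ref{lem:isol}. If $\psi$ were independent of $y$, the Lorentz force would be a gradient. That would force $u=0$ and then $h=0$.
\end{proof}

\appendix
\section{Quoted results}

We collect three known theorems used above. The first is the global theory of two-dimensional magnetohydrodynamics, written for the field $\nabla^\perp h$ in the periodic channel. The background field only adds linear terms of lower order with smooth coefficients. Let $\mathcal{V}$ be the space of divergence-free fields in $H_0^1(D)$. A datum $(u,h)$ has \emph{finite energy} if $u$ lies in the $L^2$ closure of $\mathcal{V}$ and $h\in H_0^1(D)$.

\begin{theorem}[Duvaut--Lions \cite{DL}, Sermange--Temam \cite{ST}]\label{thm:wp}
For each datum of finite energy, \eqref{mhd} has a unique weak solution with
\[
(u,h)\in C([0,\infty);L^2\times H_0^1)\cap L^2_{\mathrm{loc}}([0,\infty);\mathcal{V}\times H^2),\qquad \partial_t(u,h)\in L^2_{\mathrm{loc}}([0,\infty);\mathcal{V}'\times L^2).
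\]
It depends continuously on the time and the datum jointly. For $t>0$, the solution map takes bounded sets of data to bounded sets of $\mathcal{V}\times H^2$.
\end{theorem}

\begin{theorem}[Trudinger \cite{Tr}]\label{thm:trud}
There are $C,c>0$ such that $\int\exp(ch^2/\|h\|_{H^1}^2)\le C$ for all nonzero $h\in H_0^1(D)$.
\end{theorem}

\begin{theorem}[Browder \cite{Br}]\label{thm:browder}
Let $X_0\subset X_1\subset X_2$ be nonempty convex subsets of a Banach space $X$, with $X_0$ closed and $X_1$, $X_2$ open. Let $\mathcal{F}:X_2\to X$ be continuous, with relatively compact image. Suppose that, for some $n\ge1$, the iterate $\mathcal{F}^n$ is defined on $X_1$, that $\mathcal{F}^j(X_0)\subset X_1$ for $0\le j\le n$, and that $\mathcal{F}^n(X_1)\subset X_0$. Then $\mathcal{F}$ has a fixed point in $X_0$.
\end{theorem}

\end{document}
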